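\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\renewcommand{\Im}{\im}
\renewcommand{\Re}{\re}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Err}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rhp}[theorem]{RH problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Convergence and stability of Gaussian quadrature\\ with respect to Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asheim and Huybrechs introduced Gaussian quadrature rules for Hankel transforms, whose nodes are the complex zeros of the polynomials orthogonal with respect to $J_\nu$ on $[0,\infty)$. We prove that for every $\nu>0$ these rules converge for all functions that are bounded and analytic in the right half-plane. We determine the asymptotics of the worst-case error. For functions analytic in $\Re x>-a$ it is an explicit constant times $n^{-2a/\pi}(\log n)^{1-\nu-2\lceil\nu/2\rceil}$. We also give an error bound that is uniform in the frequency, and we show that the rules are stable if and only if $\nu<1$. The proofs rest on asymptotics of the nodes and weights near the origin, which come from a Riemann--Hilbert analysis with a local parametrix built from Laguerre polynomials of fixed degree.
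\end{abstract}

\section{Introduction}

Let $J_\nu$ be the Bessel function of order $\nu>0$. Abel summation defines a linear functional $\Lambda$ on polynomials by
\begin{equation}\label{moments}
\Lambda(x^j)=m_j=\lim_{s\to0+}\int_0^\infty x^jJ_\nu(x)e^{-sx}dx
=2^j\,\frac{\Gamma(\frac{1+\nu+j}{2})}{\Gamma(\frac{1+\nu-j}{2})}.
\end{equation}
If $\Delta_n=\det[m_{i+j}]_{i,j=0}^{n-1}\neq0$, there is a unique monic polynomial $P_n$ of degree $n$ with $\Lambda(x^jP_n)=0$ for $j<n$. If its zeros $x_1,\dots,x_n$ are simple, there are unique weights $\lambda_1,\dots,\lambda_n$ for which
\begin{equation}\label{rule}
Q_n[f]=\sum_{j=1}^n\lambda_jf(x_j)
\end{equation}
equals $\Lambda(f)$ for all polynomials of degree less than $2n$. Asheim and Huybrechs \cite{AH} proposed the approximation
\begin{equation}\label{hankel}
\int_0^\infty f(x)J_\nu(\omega x)\,dx\approx\frac1\omega\sum_{j=1}^n\lambda_jf\Big(\frac{x_j}{\omega}\Big).
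\end{equation}
For fixed $n$ its error has the optimal order $\omega^{-2n-1}$ as $\omega\to\infty$. This does not tell us whether a given integral can be computed to any prescribed accuracy. For that one has to fix $\omega$ and let $n\to\infty$.

For positive weights, the convergence of Gaussian quadrature is a classical consequence of $\lambda_j>0$. This covers $\nu=0$, where $\Lambda$ is a positive measure on the imaginary axis \cite{AH}. There are also convergence theorems for nonvanishing complex weights on a bounded interval \cite{Magnus,NW}. In general, however, zeros of non-Hermitian orthogonal polynomials can wander and obstruct the convergence of the associated Pad\'e approximants, see \cite{AY}. In the present problem the series $\sum m_jx^{-j-1}$ diverges, and for $\nu\ge1$ the weight obtained by rotation to the imaginary axis is not integrable.

The closest earlier work is that of Dea\~no, Kuijlaars and Rom\'an \cite{DKR}. For $\nu\le1/2$ they obtained strong asymptotics of $P_n$ and located its zeros outside a disk $|x|<\delta n$. They left open both the behavior inside this disk and the range $\nu>1/2$. We will see that the weights of all nodes outside the disk are exponentially small, so that the behavior of \eqref{rule} is decided inside it. For integer orders, Wang and Wu \cite{WW} constructed different rules, which use derivatives of $f$ at the origin. To our knowledge, the convergence of \eqref{rule} has not been established for any $\nu>0$.

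In this paper we settle the questions of convergence, rate of convergence and stability for every $\nu>0$. The analysis shows that the rule selects its own contour of integration. It places $\lceil\nu/2\rceil-1$ nodes on a short real segment at the origin, in the positions of a Gauss--Laguerre rule. The other relevant nodes form a trapezoidal rule, with step $\pi^2/\log n$, on an almost vertical curve just to the right of the imaginary axis.

\section{Statement of main results}

Throughout, $\nu>0$ is fixed, and $c,C$ are positive constants that may depend on $\nu$ and may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$, and $A\sim B$ for $A/B\to1$. We put
\begin{equation}\label{constants}
\sigma=\frac2\pi\log n,\quad \kappa=\Big\lceil\frac\nu2\Big\rceil-1,\quad p=\nu+2\kappa+1,\quad
c_\nu=\frac{\kappa!\,\Gamma(\kappa+\nu+1)}{4^\nu\,\Gamma(\nu)\Gamma(\nu+1)}.
\end{equation}
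With $K_\nu$ the modified Bessel function, we define for $\Re x>0$
\begin{equation}\label{defS}
S(x)=\exp\left(\frac x\pi\int_0^\infty\frac{\log\big(2y^\nu e^yK_\nu(y)\big)}{x^2+y^2}\,dy\right),\qquad
\Psi(x)=S(x)^2\Big(\frac{x}{2\pi e}\Big)^{2x/\pi}.
\end{equation}
All results are for large $n$, where the rule is defined by Theorem \ref{ThNodes}. Some such restriction is necessary, since $\Delta_4=9(128+17\nu^2-\nu^4)$ vanishes at $\nu=4.759\ldots$.

\subsection{Convergence of the quadrature rule}

For $a\ge0$, let $B_a$ be the set of analytic functions on $\Re x>-a$ with $|f|\le1$. We extend them by zero to the rest of the plane, and we consider the worst-case error
\[
\Err_n(a)=\sup_{f\in B_a}\left|\int_0^\infty f(x)J_\nu(x)\,dx-Q_n[f]\right|.
\]
The integral converges as an improper integral, since $f'(x)=\OO(1/x)$.

\begin{theorem}\label{ThConv}
Let $\nu>0$. Then $Q_n[f]\to\int_0^\infty fJ_\nu\,dx$ for every bounded analytic function $f$ on the right half-plane. More precisely, the following hold as $n\to\infty$.
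\begin{itemize}
\item[\rm(a)] With a constant $C_\nu>0$,
\[
\Err_n(0)\sim\frac{\log\sigma}{2^\nu\pi\,\sigma^{\nu+1}}\quad\text{if }\nu\le2,\qquad\qquad
\Err_n(0)\sim\frac{C_\nu}{\sigma^{\nu+1}}\quad\text{if }\nu>2.
\]
\item[\rm(b)] For every fixed $a>0$,
\[
\Err_n(a)\sim\frac{n^{-2a/\pi}}{\sigma^{p}}\cdot\frac{c_\nu}{2\pi}\int_{-\infty}^\infty\frac{|\Psi(a+iy)|}{|a+iy|^{2\kappa+1}}\,dy.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Some convention for nodes outside the half-plane is needed. If $\nu>2\kappa+1$ and $n+\kappa$ is even, there is a negative node that tends to $-\infty$, see the proof of Lemma \ref{LemFar}. By Theorem \ref{ThNodes}, the total absolute weight of the nodes in $\Re x\le0$ decays faster than every power of $n$. So Theorem \ref{ThConv} is unchanged if we use any other uniformly bounded extension of the functions in $B_a$.
\end{remark}

For $f\in B_a$ the error in \eqref{hankel} is at most $\Err_n(a\omega)/\omega$. The convergence is therefore algebraic in $n$, with an exponent $2a\omega/\pi$ that is proportional to the frequency and independent of $\nu$. The next bound is uniform in the frequency.

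\begin{theorem}\label{ThUnif}
Let $\nu>0$. There are $n_0$ and $C$ such that for all $n\ge n_0$ and all $a\ge2$,
\begin{equation}\label{uniform}
\Err_n(a)\le C\min(a,n)^2\exp\left(-2n\arcsinh\frac{a}{\pi n}-\frac{2a}{\pi}\arcsinh\frac{\pi n}{a}\right).
\end{equation}
\end{theorem}

The exponential in \eqref{uniform} is bounded both by $(\frac{a}{2\pi en})^{2a/\pi}$ and by $(\frac{\pi n}{2ea})^{2n}$. Thus \eqref{uniform} connects the rate of Theorem \ref{ThConv} with the asymptotic order found in \cite{AH}.

\subsection{Nodes, weights and stability}

We define, for $\pm\Im x>0$,
\begin{equation}\label{defW}
W(x)=2e^{\mp\nu\pi i/2}K_\nu(\mp ix).
\end{equation}

\begin{theorem}\label{ThNodes}
Let $\nu>0$. For large $n$ the polynomial $P_n$ exists and has simple zeros, and $|\lambda_j|\le Ce^{-c|x_j|}$ whenever $|x_j|\ge1$. The nodes in the disk $|x|\le\sigma^{3/2}$ are of two kinds.
\begin{itemize}
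\item[\rm(a)] Let $\xi_i,w_i$ be the nodes and weights of the $\kappa$-point Gauss rule for $t^\nu e^{-t}$ on $[0,\infty)$. There are $\kappa$ real nodes with
\[
x_i\sim\frac{\xi_i}{\sigma},\qquad\lambda_i\sim\frac{w_ie^{\xi_i}}{2^\nu\Gamma(\nu+1)\,\sigma^{\nu+1}},\qquad i=1,\dots,\kappa.
\]
\item[\rm(b)] The other nodes satisfy, uniformly,
\[
\Re x_j\asymp\frac{\log\sigma}{\sigma},\qquad\lambda_j\sim\frac{W(x_j)}{\sigma},
\]
with either boundary value of $W$ if $x_j$ is real. They are symmetric about the real axis. Those with $\Im x_j\ge0$ form a chain that starts within $\OO(1/\sigma)$ of the real axis and advances by steps $(2\pi i+o(1))/\sigma$ until it leaves the disk.
\end{itemize}
\end{theorem}

In particular, the nodes with $|x_j|>(a+1)\sigma$ can be dropped without changing the asymptotics in Theorem \ref{ThConv}. Only $\OO(\log^2n)$ nodes then remain.

The rules are called stable if $\sum_j|\lambda_j|$ is bounded in $n$.

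\begin{theorem}\label{ThStab}
As $n\to\infty$,
\[
\sum_{j=1}^n|\lambda_j|\sim
\begin{cases}
1/\cos(\nu\pi/2),&0<\nu<1,\\[2pt]
\frac2\pi\log\sigma,&\nu=1,\\[2pt]
\frac1\pi\Gamma\big(\frac{\nu-1}2\big)\Gamma\big(\frac{\nu+1}2\big)\Big(\dfrac{2\sigma}{\nu\log\sigma}\Big)^{\nu-1},&\nu>1.
\end{cases}
\]
If $\nu<1$, then $Q_n[f]\to\frac1{2\pi}\int_{-\infty}^\infty f(iy)W(iy)\,dy$ for every bounded continuous function $f$ on $\mathbb C$. If $\nu\ge1$, then $Q_n[f]$ is unbounded for some such $f$.
\end{theorem}

\subsection{Asymptotic behavior}

The function $\pi_n(x)=\sum_j\lambda_j/(x-x_j)$ is the diagonal Pad\'e approximant to $\sum m_jx^{-j-1}$. Let
\begin{equation}\label{defF}
F(x)=\int_0^\infty\frac{J_\nu(t)}{x-t}\,dt,\qquad\widetilde F(x)=F(x)+W(x).
\end{equation}
We will see that $\widetilde F$ is analytic across the positive axis. The approximants converge locally uniformly to $F$ in the left half-plane and to $\widetilde F$ in the right half-plane.

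\begin{theorem}\label{ThAsymp}
Let $\nu>0$. Uniformly for $x$ in compact subsets of $\Re x>0$,
\begin{align}
(F-\pi_n)(-x)&\sim-c_\nu\,\sigma^{-p}\,n^{-2x/\pi}\,x^{-2\kappa-1}\Psi(x),\label{left}\\
(\widetilde F-\pi_n)(x)&\sim-c_\nu^{-1}\sigma^{p}\,n^{-2x/\pi}\,x^{2\kappa+1-2\nu}\Psi(x).\label{right}
\end{align}
Uniformly for $\zeta$ in compact subsets of $\mathbb C$, with $L^{(\nu)}_\kappa$ the Laguerre polynomial,
\begin{equation}\label{MH}
\frac{P_n(\zeta/\sigma)}{P_n(0)}\to e^{-\zeta/2}\,\frac{L_\kappa^{(\nu)}(\zeta)}{L_\kappa^{(\nu)}(0)}.
\end{equation}
\end{theorem}

\subsection{Outline of the paper}

Section \ref{SecRH} contains a Deift--Zhou steepest descent analysis \cite{Deift,DKMVZ} of a Riemann--Hilbert (RH) problem. The passage to the imaginary axis, the phase function and the lens are taken from \cite{DKR}, which builds on \cite{KMcL}. Two other known devices enter. The jump exponent in the global parametrix is shifted by an integer, as in the theory of Fisher--Hartwig singularities \cite{DIK}. Orthogonal polynomials of fixed degree serve as a local model, as in work on the birth of a cut \cite{BL,Claeys}.

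The new step is the analysis at the origin, on the scale $x\asymp1/\log n$. Its outcome, Proposition \ref{PropLocal}, controls the polynomial and the remainder with relative errors on all scales from $1/\log n$ to $n$. The theorems are deduced from it in Section \ref{SecProofs}.

\section{Riemann--Hilbert problem}\label{SecRH}

Powers and logarithms are principal branches. On the real axis, the subscripts $+$ and $-$ denote boundary values from above and below.

\subsection{RH problem for the polynomial and its remainder}

We have $W=\pi iH^{(1)}_\nu$ in the upper half-plane and $W=-\pi iH^{(2)}_\nu$ in the lower half-plane. Neither $W$ nor its boundary values have zeros \cite[\S15.7]{Watson}. By \cite[10.27.8, 10.30.2, 10.40.2]{DLMF}, $W_+-W_-=2\pi iJ_\nu$ on $(0,\infty)$, and uniformly in $\arg x$,
\begin{equation}\label{Wasymp}
\begin{aligned}
W(x)&\sim2^\nu\Gamma(\nu)\,x^{-\nu},&&x\to0,\\
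W(x)&=\sqrt{2\pi}\,e^{\mp\nu\pi i/2}(\mp ix)^{-1/2}e^{\pm ix}\big(1+\OO(1/x)\big),&&x\to\infty,\ \pm\Im x>0.
\end{aligned}
\end{equation}
Since $F_+-F_-=-2\pi iJ_\nu$ on $(0,\infty)$, the function $\widetilde F$ is analytic off $(-\infty,0]$. Both $F$ and $x^\nu\widetilde F$ are bounded near $0$.

Rotating contours in \eqref{moments} gives, for every $s>0$ and every polynomial $q$,
\[
\Lambda(q)=\int_0^sq(t)J_\nu(t)\,dt+\frac1{2\pi i}\int_{s-i\infty}^{s+i\infty}q(t)W(t)\,dt.
\]
With $q(t)=1/(x-t)$, the right-hand side equals $F(x)$ for $\Re x<s$ and $\widetilde F(x)$ for $\Re x>s$. As $W$ decays exponentially in vertical strips, $F$ and $\widetilde F$ have the asymptotic expansion $\sum m_jx^{-j-1}$, uniformly in the closed left and right half-plane, respectively.

Let $P\not\equiv0$ be any polynomial of degree at most $n$ with $\Lambda(x^jP)=0$ for $j<n$. Such a polynomial always exists. Let $P^{[1]}$ be the polynomial part of $P(x)\sum m_jx^{-j-1}$, and put
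\begin{equation}\label{defL}
L=PF-P^{[1]},\qquad\widetilde L=P\widetilde F-P^{[1]},\qquad\text{so that}\quad\widetilde L-L=PW.
\end{equation}
Let $Y=(P,L)$ for $\Re x<0$ and $Y=(P,\widetilde L)$ for $\Re x>0$. This row vector solves a homogeneous version of the problem of Fokas, Its and Kitaev \cite{FIK}.

\begin{rhp}\leavevmode
\begin{itemize}
\item[1)] $Y$ is analytic in $\mathbb C\setminus i\mathbb R$.
\item[2)] Its values from the right and the left satisfy $Y_r=Y_l\begin{pmatrix}1&W\\0&1\end{pmatrix}$ on $i\mathbb R\setminus\{0\}$.
\item[3)] $Y(x)=(\OO(x^n),\OO(x^{-n-1}))$ as $x\to\infty$.
\item[4)] As $x\to0$, $Y$ is bounded for $\Re x<0$, and $Y=(\OO(1),\OO(x^{-\nu}))$ for $\Re x>0$.
\end{itemize}
\end{rhp}

\subsection{Normalization and opening of the lens}

We use three variables side by side:
\[
x,\qquad z=\frac{x}{\pi n},\qquad\zeta=\sigma x.
\]
Let $r=(1+z^2)^{1/2}$ and
\[
\varphi(z)=\log(z+r)+z\big(\log(1+r)-\log z\big),\qquad E(x)=e^{n\varphi(z)}.
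\]
For $\Re z>0$ we have $\varphi(z)=\arcsinh z+z\arcsinh(1/z)$ and $\varphi'(z)=\arcsinh(1/z)$. Hence $\Re\varphi$ increases with $\Re z$ and with $|\Im z|$. Also $\varphi(z)=\log(2ez)+\OO(z^{-2})$ at infinity. For real $z>0$ we have $\varphi(z)\ge z\log(2e/z)$ and $\varphi(z)\ge\log(1+z)$. For $|z|<1$,
\begin{equation}\label{Eprops}
E(x)E(-x)=e^{\mp ix}\quad(\pm\Im x>0),\qquad
\log E(x)=\frac x\pi\log\frac{2\pi en}{x}+\OO\Big(\frac{|x|^3}{n^2}\Big).
\end{equation}
We have $\Re\varphi(it)=\pi|t|/2$ for $|t|\le1$, and $\frac{d}{dt}\Re\varphi(it)=\arcsin(1/t)$ for $t>1$. Therefore
\begin{equation}\label{signs}
2\Re\varphi(z)-\pi|\Im z|\ \begin{cases}>0&\text{for }\Re z>0,\ |\Im z|\le1,\\<0&\text{for }z\in i\mathbb R,\ |z|>1.\end{cases}
\end{equation}

Write $\nu=2k+\mu$ with $k$ an integer and $-1<\mu\le1$. There are two cases, which we label by a sign $\iota$:
\[
\iota=1:\quad k=\kappa,\ \ 0<\mu\le1;\qquad\qquad\iota=-1:\quad k=\kappa+1,\ \ -1<\mu\le0.
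\]
With $\chi(z)=(z+r)^{-1/4}(1+r)^{-\mu/2}$, define
\[
G_r=E(x)\,z^{1/4+\mu/2}\chi(z),\qquad G_l=(-1)^nE(-x)\,(-z)^{1/4-\mu/2}\chi(z)^{-1}.
\]
Let $G=G_r$ for $\Re z>0$ and $G=G_l$ for $\Re z<0$. The two definitions agree on the rays $\pm i(1,\infty)$, across which $r$ changes sign. So $G$ is analytic and nonzero off $[-i,i]$, and $G\sim2^{-1/4}(2ez)^n$ at infinity. By \eqref{Wasymp} and \eqref{Eprops}, for nonreal $z$ with $|z|<1$ and $|x|\ge1$,
\begin{equation}\label{defvarpi}
\varpi:=\frac{G_rG_lW}{d_n}=1+\OO(1/x),\qquad\text{where}\quad d_n=(-1)^{n+k}\sqrt{2/n}.
\end{equation}

Fix small $\varepsilon_0,\delta>0$, and a lens around $[-i,i]$ that lies in $|\Im z|\le1$ and contains the disk $|z|\le2\varepsilon_0$. Put $T=(Y_1/G,\ Y_2G/d_n)$ outside the lens. In the right and left halves of the lens, let $T$ be
\begin{equation}\label{defT}
T_r=\Big(-\frac{L}{WG_r},\ \frac{\widetilde LG_r}{d_n}\Big)\qquad\text{and}\qquad
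T_l=\Big(\frac{\widetilde L}{WG_l},\ \frac{LG_l}{d_n}\Big).
\end{equation}
Both expressions are analytic in the upper and the lower half of the unit disk, where
\begin{equation}\label{jumpT}
T_r=T_l\begin{pmatrix}0&\varpi\\-1/\varpi&0\end{pmatrix}.
\end{equation}
By \eqref{defL}, the other jumps of $T$ are triangular with unit diagonal. Up to sign, the off-diagonal entry is $d_n/(WG^2)$ on the lips of the lens, the jump of this function on the real segments inside the lens, and $WG^2/d_n$ on $\pm i(1,\infty)$. By \eqref{Wasymp} and \eqref{signs}, these entries are exponentially small in $L^2\cap L^\infty$ outside the disks $|z|<\varepsilon_0$ and $|z\mp i|<\delta$.

At infinity $T=(C_n,0)+\OO(1/z)$, where $C_n$ is a nonzero multiple of the coefficient of $x^n$ in $P$.

\subsection{Global parametrix and Airy parametrices}

Let $n_\pm=((r\pm z)/(2r))^{1/2}$ and
\[
N_r=\begin{pmatrix}n_+&n_-\\-n_-&n_+\end{pmatrix},\qquad N_l=N_r\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
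\]
Let $N=N_r$ for $\Re z>0$ and $N=N_l$ for $\Re z<0$. Then $N$ is analytic off $[-i,i]$, has the jump \eqref{jumpT} with $\varpi=1$, and is $I+\OO(1/z)$ at infinity. The entry $N_{11}$ has no zeros.

The points $\pm i$ are regular soft edges, near which $W$ is analytic. In the disks $|z\mp i|<\delta$ we use the standard Airy parametrices $P_{\Ai}$, see \cite[\S7.6]{Deift} and \cite{DKR}. They have the same jumps as $T$, and $P_{\Ai}=(I+\OO(1/n))N$ on the boundary circles.

\subsection{Local parametrix near $z=0$}

\subsubsection{Reduction to the real axis}

The function $S$ in \eqref{defS} is the outer function of the right half-plane with $|S(iy)|^2=2|y|^\nu e^{|y|}K_\nu(|y|)$. The logarithm of $|S(iy)|^2|1+iy|^{1/2-\nu}$ is H\"older continuous on $\mathbb R\cup\{\infty\}$. By Privalov's theorem, $S(x)(1+x)^{1/4-\nu/2}$ is continuous and nonzero on the closed half-plane, including $\infty$.

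The identity $S(x)S(-x)=x^\nu e^{\mp ix}W(x)$ holds on the imaginary axis, and it continues $S$ without zeros to $|\arg x|\le\pi$. Uniformly in that range,
\begin{equation}\label{Sasymp}
S(x)^2\to2^\nu\Gamma(\nu)\quad(x\to0),\qquad S(x)\sim(2\pi)^{1/4}x^{\nu/2-1/4}\quad(x\to\infty).
\end{equation}
Put $D=S/E$. By \eqref{Eprops},
\begin{equation}\label{Dprops}
D(x)D(-x)=x^\nu W(x)\quad(|z|<1),\qquad D(\zeta/\sigma)\to S(0)e^{-\zeta/2},
\end{equation}
where the limit is uniform for bounded $\zeta$. Define
\begin{equation}\label{defUV}
\gamma=\frac{\sigma^{-\nu}}{4^\nu\Gamma(\nu)\Gamma(\nu+1)},\qquad V=\frac{x^\nu\widetilde L(x)}{D(x)},\qquad U=\frac{L(x)}{\gamma D(-x)}.
\end{equation}
In $|z|<1$, the function $V$ is analytic off the negative axis, and $U$ is analytic off the positive axis. Both are bounded at $0$. From \eqref{defL} and \eqref{Dprops},
\begin{equation}\label{PUV}
P(x)=\frac{V}{D(-x)}-\frac{\gamma x^\nu U}{D(x)}.
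\end{equation}
Since $P$ has no jump, \eqref{PUV} and \eqref{Dprops} give $(V,U)_+=(V,U)_-J$ on the real axis, with
\begin{equation}\label{defJ}
J=\begin{pmatrix}1&-2\pi i\,\omega_1\\0&1\end{pmatrix}\quad(x>0),\qquad
J=\begin{pmatrix}1&0\\\omega_2&1\end{pmatrix}\quad(x<0),
\end{equation}
\[
\omega_1=\frac{x^{-2\nu}D(x)^2J_\nu(x)}{\gamma\pi^2H^{(1)}_\nu(x)H^{(2)}_\nu(x)},\qquad
\omega_2=\gamma D(-x)^2\Big(\frac1{W_+(x)}-\frac1{W_-(x)}\Big).
\]
These expressions make sense on the whole half-lines. We regard them as functions of $\zeta$.

\begin{lemma}\label{LemOmega}
For small $c_0>0$, the functions $\omega_1(\zeta)$ and $\omega_2(-\zeta)$ are analytic in $\mathcal U=\{|\Im\zeta|<c_0\min(1,\Re\zeta)\}$. For every $m$,
\[
\lim_{n\to\infty}\ \sup_{\zeta\in\mathcal U}\ |\zeta|^{-\nu}(1+|\zeta|)^m\Big(|\omega_1(\zeta)-\zeta^\nu e^{-\zeta}|+|\omega_2(-\zeta)|\Big)=0.
\]
\end{lemma}

\begin{proof}
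For $\zeta\in\mathcal U$ and $\sigma\ge1$ we have $x\in\mathcal U$. The Hankel functions have no positive zeros. By their behavior at $0$ and $\infty$, they have no zeros in $\mathcal U$ if $c_0$ is small. The functions $W_\pm(-x)$ are constant multiples of Hankel functions of $x$. Together with \eqref{Wasymp} and \eqref{Sasymp}, this gives
\[
|\omega_1(\zeta)|+\sigma^{2\nu}|\omega_2(-\zeta)|\le C|\zeta|^\nu(1+|x|)^C\,E(\Re x)^{-2}.
\]
For $0<x\le\sqrt n$ we have $E(x)^{-2}\le e^{-\zeta/2}$. For $x\ge\sqrt n$ and $n\ge m$ we have $\zeta\le x^2$, and so
\[
E(x)^{-2}\le\Big(1+\frac{x}{\pi n}\Big)^{-2n}\le\Big(1+\frac{x}{\pi m}\Big)^{-2m}\le C_m\zeta^{-m}.
\]
Since $m$ is arbitrary, it remains to treat $\omega_1$ for bounded $\zeta$. As $x\to0$, we have $\pi^2x^{2\nu}H^{(1)}_\nu H^{(2)}_\nu\to4^\nu\Gamma(\nu)^2$ and $J_\nu\sim x^\nu/(2^\nu\Gamma(\nu+1))$. By \eqref{Dprops} and the choice of $\gamma$, it follows that $\zeta^{-\nu}\omega_1(\zeta)\to e^{-\zeta}$ uniformly for bounded $\zeta$.
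\end{proof}

\subsubsection{The Laguerre model}

Let $\ell_j$ be the monic Laguerre polynomials for the weight $t^\nu e^{-t}$, and let
\[
h_j=j!\,\Gamma(j+\nu+1),\qquad q_j(\zeta)=\int_0^\infty\frac{\ell_j(t)\,t^\nu e^{-t}}{\zeta-t}\,dt.
\]
The function $q_j$ is bounded, and $q_j=h_j\zeta^{-j-1}(1+\OO(1/\zeta))$ at infinity, uniformly in $\arg\zeta$. Put
\[
M_0=\begin{pmatrix}\ell_k&q_k\\\ell_{k-1}/h_{k-1}&q_{k-1}/h_{k-1}\end{pmatrix},
\]
with second row $(0,1)$ if $k=0$. Then $\det M_0=1$ and $M_0=(I+\OO(1/\zeta))\operatorname{diag}(\zeta^k,\zeta^{-k})$. The jump $J_0$ of $M_0$ is \eqref{defJ} with $\omega_1=\zeta^\nu e^{-\zeta}$ and $\omega_2=0$.

\begin{proposition}\label{PropM}
For large $n$ there is an analytic matrix function $M$ on $\mathbb C\setminus\mathbb R$ with $M_+=M_-J$ and, uniformly,
\begin{equation}\label{Masymp}
M(\zeta)=\Big(I+\frac{o(1)}{1+|\zeta|}\Big)M_0(\zeta).
\end{equation}
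\end{proposition}

\begin{proof}
We look for $M=XM_0$, where $X(\infty)=I$ and
\[
X_+=X_-(I+\Omega),\qquad\Omega=M_{0-}(JJ_0^{-1}-I)M_{0-}^{-1}.
\]
On the positive axis, $\Omega$ is $\omega_1-\zeta^\nu e^{-\zeta}$ times a fixed polynomial matrix. On the negative axis, it is $\omega_2$ times a fixed matrix that is bounded and analytic off $[0,\infty)$. By Lemma \ref{LemOmega} and Cauchy's estimate, $\Omega(t)$ and $t\,\Omega(t)$ tend to zero in $L^1(\mathbb R)$ and in the H\"older space of exponent $\min(\nu,1/2)$ on $\mathbb R\cup\{\infty\}$. Both vanish at $\infty$.

Let $\mathcal C$ be the Cauchy transform on $\mathbb R$. By the Plemelj--Privalov theorem, the equation $X_-=I+\mathcal C_-(X_-\Omega)$ is solved in the H\"older space by a Neumann series. Then $X-I=\mathcal C(X_-\Omega)$ and
\[
\zeta(X-I)=\mathcal C(tX_-\Omega)-\frac1{2\pi i}\int_{\mathbb R}X_-\Omega\,dt
\]
both tend to zero uniformly on $\mathbb C\setminus\mathbb R$.
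\end{proof}

\subsubsection{Matching}

The row $(a_1,a_2)=(V,U)M^{-1}$ has no jump and is bounded at $0$. So it is analytic in $|z|<1$.

By \eqref{defT} and \eqref{defUV}, we have $T_r=(-\gamma U/H,\ HV/d_n)$ with $H=x^{-\nu}D(x)G_r$. On the circle $|z|=\varepsilon_0$, \eqref{Sasymp} gives
\[
H\sim|d_n|^{1/2}(\pi n)^{-\nu/2}z^{-k}\chi(z).
\]
We insert $(V,U)=(a_1,a_2)M$ and $\zeta=\sigma\pi nz$, and we find on this circle
\begin{equation}\label{match}
|d_n|^{1/2}\,T_r=(a_1,a_2)\Big(I+\OO\Big(\frac1{\sigma n}\Big)\Big)
\begin{pmatrix}\alpha_1&0\\0&\alpha_2\end{pmatrix}
\begin{pmatrix}0&\chi\\1/\chi&0\end{pmatrix}(I+o(1)),
\end{equation}
where $\alpha_1=(-1)^{n+k}\sigma^k(\pi n)^{-\mu/2}$ and $\alpha_2=-\gamma\sigma^{-k}(\pi n)^{\mu/2}$. The ratio $\theta=\alpha_1/\alpha_2$ satisfies
\begin{equation}\label{theta}
|\theta|\asymp\sigma^{2k+\nu}n^{-\mu}.
\end{equation}
Both $\theta$ and $1/\theta$ are $o(\sigma n)$, because $-1<\mu\le1$. Hence the first error factor in \eqref{match} can be moved to the right, where it becomes $I+o(1)$.

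\subsection{Final transformation}

Let $R=TN^{-1}$ outside the three disks, $R=TP_{\Ai}^{-1}$ in the disks around $\pm i$, and
\begin{equation}\label{defR}
R=|d_n|^{-1/2}(\alpha_1a_1,\alpha_2a_2)\begin{pmatrix}0&\chi\\1/\chi&0\end{pmatrix}N_r^{-1}\qquad\text{for }|z|<\varepsilon_0.
\end{equation}
The row $R$ is bounded, and it is analytic off a contour that does not depend on $n$. Its jump is $I+o(1)$ on $|z|=\varepsilon_0$, by \eqref{match} together with \eqref{defvarpi} and \eqref{jumpT} on the left half of the circle. It is $I+\OO(1/n)$ on the other two circles and on the parts of $[-i,i]$ between the disks. Elsewhere it is exponentially close to $I$. The small norm theory \cite{Deift,DKMVZ} therefore gives
\begin{equation}\label{Rasymp}
R(z)=C_n\Big((1,0)+\frac{o(1)}{1+|z|}\Big),
\end{equation}
uniformly away from the contour. Since the jump on the two segments of $[-i,i]$ is analytic, \eqref{Rasymp} also holds for the continuations of $R$ across their interior points. The radii $\varepsilon_0,\delta$ and the lens can be chosen as small as we like.

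If $C_n=0$, then $R\equiv0$ and $P\equiv0$, which is excluded. So every admissible $P$ has degree exactly $n$, and this means that $\Delta_n\ne0$. From now on $P=P_n$, and $\pi_n=P^{[1]}/P$.

\begin{proposition}\label{PropLocal}
There are constants $K,\varepsilon>0$ and real numbers $x^*=x_n^*$, of sign $(-1)^{n+k}$, with
\begin{equation}\label{xstar}
|x^*|\asymp n^{|\mu|}\sigma^{-\iota p},\qquad\text{so that}\quad\sigma^2=o(x^*),\quad x^*=o(n),
\end{equation}
such that the following holds for large $n$. In $|x|\le3\varepsilon n$ we have $(V,U)=A_n(x)\,(v,u)$, where $A_n$ is analytic and nonzero, and $A_n(x)\sim A_n(0)$ for $x=o(n)$. Moreover:
\begin{itemize}
\item[\rm(a)] $v\to\ell_\kappa(\zeta)$ and $u\to q_\kappa(\zeta)$, uniformly for bounded $\zeta$.
\item[\rm(b)] Let $D^*=\{|x-x^*|<|x^*|/2\}$ and $\mathcal A=\{K/\sigma\le|x|\le3\varepsilon n\}\setminus D^*$. On $\mathcal A$,
\[
v=\zeta^\kappa\Big(1-\frac{x}{x^*}\Big)^{\frac{1-\iota}2}(1+\eta_1),\qquad
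u=\frac{h_\kappa}{\zeta^{\kappa+1}}\Big(1-\frac{x}{x^*}\Big)^{\frac{1+\iota}2}(1+\eta_2),
\]
where $\eta_j=\OO(|z|+1/|\zeta|)+o(1)$ and $|\eta_j|\le1/2$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{defR} and \eqref{Rasymp}, uniformly for $|z|\le\varepsilon_0/2$,
\[
(\alpha_2a_2/\chi,\ \alpha_1a_1\chi)=C_n|d_n|^{1/2}\big((n_+,n_-)+o(1)\big).
\]
So $a_1$ and $a_2$ have no zeros there, and
\[
a_2/a_1=\theta_0\,(1+\OO(z)+o(1)),\qquad\theta_0=2^{-\mu}\theta.
\]
By \eqref{Masymp}, for $|\zeta|\ge1$, the entries $M_{11}$, $M_{12}$ and $M_{22}$ equal $\zeta^k$, $h_k\zeta^{-k-1}$ and $\zeta^{-k}$, up to factors $1+\OO(1/\zeta)+o(1)$. In the same sense $M_{21}$ equals $\zeta^{k-1}/h_{k-1}$ if $k\ge1$, while $M_{21}=o(1/\zeta)$ if $k=0$.

If $\iota=1$, then $\theta\to0$ by \eqref{theta}. We take $A_n=a_1$ and $x^*=-h_\kappa/(\sigma\theta_0)$. Then $(v,u)$ is the first row of $M$ plus $a_2/a_1$ times the second row.

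If $\iota=-1$, then $\theta\to\infty$. We take $A_n=a_2/h_\kappa$ and $x^*=-\theta_0/(\sigma h_\kappa)$. Then $(v,u)/h_\kappa$ is the second row of $M$ plus $a_1/a_2$ times the first row.

In both cases (a) follows from \eqref{Masymp}. Part (b) follows from the estimates for the entries of $M$, since $|1-x/x^*|\asymp1+|x/x^*|$ outside $D^*$. Finally, \eqref{xstar} follows from \eqref{theta}. Here we use that $p>2$ if $\mu=0$, and that $\iota=1$ if $\mu=1$.
\end{proof}

\section{Proofs of the Theorems}\label{SecProofs}

We may decrease $\varepsilon$ and increase $K$ when necessary. On the real axis, estimates refer to both boundary values.

\subsection{The ratio of the remainders}

Let $\rho=L/\widetilde L$. By \eqref{defL},
\begin{equation}\label{errors}
F-\pi_n=\frac{W\rho}{1-\rho},\qquad\widetilde F-\pi_n=\frac{W}{1-\rho}.
\end{equation}
Where $\widetilde L\ne0$, the zeros of $P_n$ are the solutions of $\rho=1$. Such a zero $x_j$ is simple if $\rho'(x_j)\ne0$, and then
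\begin{equation}\label{weights}
\lambda_j=W(x_j)/\rho'(x_j).
\end{equation}
For $|x|\le3\varepsilon n$, \eqref{defUV} and \eqref{Dprops} give
\begin{equation}\label{rho}
\rho=x^\nu\frac{D(-x)}{D(x)}\frac{\gamma u}{v}=\frac{x^{2\nu}W(x)}{D(x)^2}\frac{\gamma u}{v},\qquad
F-\pi_n=\frac{D(-x)^2}{1-\rho}\,\frac{\gamma u}{v}.
\end{equation}
By Proposition \ref{PropLocal}(b),
\begin{equation}\label{ratio}
\frac{\gamma u}{v}\sim c_\nu\sigma^{-p}x^{-2\kappa-1}\qquad\text{uniformly as }\zeta\to\infty\text{ with }|x|\le2\sigma^{3/2}.
\end{equation}
Since $|S(x)|\asymp|S(-x)|$, we have on all of $\mathcal A$
\begin{equation}\label{Theta}
|\rho|\asymp\Theta(x)\left|\frac{E(x)}{E(-x)}\right|,\qquad
\Theta(x)=\sigma^{-p}|x|^{\nu-2\kappa-1}\big(1+|x/x^*|\big)^\iota.
\end{equation}
The function $\log|E(x)/E(-x)|$ vanishes on the imaginary axis, and its derivative with respect to $\Re x$ is $\frac2\pi\log|(1+r)/z|$. Hence
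\begin{equation}\label{Eratio}
\log\left|\frac{E(x)}{E(-x)}\right|=\frac2\pi\Re x\,\Big(\log\frac n{|x|}+\OO(1)\Big),
\end{equation}
with a positive $\OO(1)$ term.

For $|x|\ge1$ we have $\log\Theta=\OO(\log\sigma+\log|x|)=o(|x|\log(n/|x|))$. So, for small $\varepsilon$,
\begin{equation}\label{horizontal}
|\rho|^{\pm1}\ge e^{|x|}\qquad\text{for }x\in\mathcal A,\quad|x|\ge1,\quad\pm\Re x\ge|\Im x|.
\end{equation}
The disk $D^*$ lies within an angle $\pi/6$ of the real axis. By \eqref{Theta} and Cauchy's estimate, the logarithmic derivative of $\rho(x)E(-x)/E(x)$ is therefore $\OO(1/x)$ in a slightly wider sector than $|\Re x|\le|\Im x|$. In that sector,
\begin{equation}\label{vertical}
\frac{\rho'}{\rho}=\frac2\pi\log\frac n{|x|}+\OO(1)\qquad\text{for }1\le|x|\le2\varepsilon n.
\end{equation}
We take $\varepsilon$ so small that the main term is at least $10$, and at least ten times the error term.

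\begin{lemma}\label{LemFar}
For large $n$, every zero $x_j$ of $P_n$ with $|x_j|\ge1$ is simple, and $|\lambda_j|\le Ce^{-c|x_j|}$.
\end{lemma}

\begin{proof}
\emph{Zeros in $\mathcal A$ with $|x|\le2\varepsilon n$.} By \eqref{horizontal} they satisfy $|\Re x|<|\Im x|$. The claim then follows from \eqref{weights}, \eqref{vertical} and \eqref{Wasymp}.

\emph{Zeros in $D^*$.} If $x^*<0$, the function $P_nD(-x)/A_n=v(1-\rho)$ is analytic in $D^*$. If $x^*>0$, the same is true of $P_nD(x)/(\gamma x^\nu A_n)=-u(1-1/\rho)$. We apply Rouch\'e's theorem, using \eqref{horizontal} and Proposition \ref{PropLocal}(b) on $\partial D^*$. It shows that $D^*$ contains exactly one zero if $\iota x^*>0$, and none otherwise. This zero is simple and real. Its weight is minus the residue of $F-\pi_n$ (if $x^*<0$) or of $\widetilde F-\pi_n$ (if $x^*>0$). By \eqref{errors} and \eqref{horizontal}, this function is $\OO(e^{-|x^*|/2})$ on $\partial D^*$, which gives the bound.

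\emph{Zeros with $|x|\ge2\varepsilon n$.} By \eqref{Rasymp}, $P_n=C_nG\,(N_{11}+o(1))$ uniformly for $z$ away from $[-i,i]$. So the zeros tend to this segment in the $z$-plane. It suffices to show that they are simple with $\lambda_j=\OO(e^{-cn})$.

Near the segment, away from $0$ and $\pm i$, formulas \eqref{defT} and \eqref{Rasymp} give $\widetilde L\ne0$ and $\rho\sim-n_+G_r/(n_-G_l)$. Hence
\[
\rho'/\rho=\frac1\pi\big(\varphi'(z)+\varphi'(-z)\big)+o(1),
\]
which is bounded away from zero. Thus $|\lambda_j|\le C|W(x_j)|$.

Near $\pm i$, the Airy parametrix and \eqref{Rasymp} give the usual formulas. Up to a common constant factor,
\[
W^{1/2}P_n=y_0:=g_1\Ai(\xi)+n^{-1/3}g_2\Ai'(\xi),\qquad W^{-1/2}L=y_1,
\]
where $y_1$ is the same expression with another fixed solution of Airy's equation. Here $\xi=n^{2/3}\psi(z)$, with $\psi$ conformal and zero at the endpoint. The functions $g_1,g_2$ are analytic in $z$ and uniformly bounded, and $|g_1|\ge c$ near the endpoint.

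By Airy's equation, the matrix that takes $(\Ai,\Ai')$ to $(y_0,dy_0/d\xi)$ has determinant $g_1^2-g_2^2\psi+\OO(1/n)$. This is bounded away from zero in a small fixed disk. At a zero of $y_0$ in that disk it follows that
\[
|dy_0/d\xi|\ge c\,(|\Ai(\xi)|+|\Ai'(\xi)|)\ge c\,e^{-|\xi|^{3/2}}.
\]
So the zero is simple, and $|\lambda_j|=|L/P_n'|\le Cn^{1/3}|W|e^{2|\xi|^{3/2}}$. This is $\OO(e^{-cn})$ if the disk is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{ThAsymp}}

\begin{proof}
For $x$ in a compact subset of $\Re x>0$, we have $\rho(-x)\to0$ and $\rho(x)\to\infty$ by \eqref{Theta} and \eqref{Eratio}. By \eqref{Eprops}, $D(x)^2\sim n^{-2x/\pi}\Psi(x)$. Now \eqref{left} and \eqref{right} follow from \eqref{errors}, \eqref{rho} and \eqref{ratio}.

By \eqref{PUV}, \eqref{Dprops} and Proposition \ref{PropLocal}(a),
\begin{equation}\label{MH2}
P_n(x)/A_n(x)\to e^{-\zeta/2}\ell_\kappa(\zeta)/S(0)
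\end{equation}
uniformly for bounded $\zeta$. This gives \eqref{MH}.
\end{proof}

\subsection{Proof of Theorem \ref{ThNodes}}

\begin{proof}
In view of Lemma \ref{LemFar}, we only have to study the zeros in $|x|\le\sigma^{3/2}$. They are symmetric about the real axis, as $P_n$ has real coefficients.

Take $K$ larger than all $\xi_i$. By \eqref{MH2} and Hurwitz's theorem, there are exactly $\kappa$ zeros with $|\zeta|\le K$. They are simple and real, and $\sigma x_i\to\xi_i$. Their weights are
\[
\lambda_i=-\frac{L(x_i)}{P_n'(x_i)}\sim-\frac{\gamma S(0)^2e^{\xi_i}}{\sigma}\,\frac{q_\kappa(\xi_i)}{\ell_\kappa'(\xi_i)}.
\]
Since $w_i=-q_\kappa(\xi_i)/\ell'_\kappa(\xi_i)$, this is (a).

For $K/\sigma\le|x|\le2\sigma^{3/2}$, formulas \eqref{Theta} and \eqref{Eratio} give
\begin{equation}\label{logrho}
\log|\rho|=(1+o(1))\Re\zeta-\big[2\nu\log\sigma-(\nu-2\kappa-1)\log|\zeta|\big]+\OO(1).
\end{equation}
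The bracket is $\asymp\log\sigma$, because $|\zeta|\le2\sigma^{5/2}$ and $\frac52(\nu-2\kappa-1)\le\frac52\min(1,\nu-1)<2\nu$. So the remaining zeros with $\Im x\ge0$ lie in a rectangle
\[
c\log\sigma\le\Re\zeta\le C\log\sigma,\qquad0\le\Im x\le\sigma^{3/2},
\]
with $|\rho|<1$ on its left side and $|\rho|>1$ on its right side.

We claim that $\rho'/\rho\sim\sigma$ on this rectangle. The function $u$ continues from above into $\mathcal U$ as $u-2\pi i\omega_1v$. By Lemma \ref{LemOmega}, \eqref{ratio} remains valid for the continuation. So \eqref{ratio} holds on disks of radius $c/\sigma$ around all points of the rectangle, and Cauchy's estimate gives $(\log(u/v))'=o(\sigma)$. The logarithmic derivative of $x^{2\nu}W/S^2$ is $\OO(1+1/|x|)=o(\sigma)$, and that of $E^2$ is $\sigma+\OO(\log\sigma)$. The claim now follows from the second expression for $\rho$ in \eqref{rho}.

It follows that the set $|\rho|=1$ in the rectangle is a graph
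\begin{equation}\label{graph}
x=s_n(y)+iy,\qquad0\le y\le\sigma^{3/2},\qquad s_n'(y)=o(1),
\end{equation}
along which $\arg\rho$ increases at the rate $(1+o(1))\sigma$. The zeros are the points of the graph where $\arg\rho\in2\pi\mathbb Z$. They are simple, and \eqref{weights} gives $\lambda_j\sim W(x_j)/\sigma$. This is (b).
\end{proof}

\subsection{Proof of Theorem \ref{ThStab}}

\begin{proof}
The nodes with $|x_j|>\sigma^{3/2}$ and those in Theorem \ref{ThNodes}(a) contribute $o(1)$. Between consecutive nodes on \eqref{graph}, the function $W$ changes by a factor $1+o(1)$. The sum over these nodes is therefore a Riemann sum, and
\[
\sum_j|\lambda_j|\sim\frac1\pi\int_0^{\sigma^{3/2}}|W(s_n(y)+iy)|\,dy,\qquad s_n(y)\asymp\frac{\log\sigma}\sigma.
\]

For $\nu<1$, dominated convergence gives the limit $\frac2\pi\int_0^\infty K_\nu(y)\,dy=1/\cos(\nu\pi/2)$. The same argument applies to $Q_n[f]$ for bounded continuous $f$. For $\nu=1$ we have $|W(x)|\sim2/|x|$ at $0$, which gives $\frac2\pi\log\sigma$.

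For $\nu>1$, put $s=2\nu(\log\sigma)/\sigma$. By \eqref{logrho}, $s_n(st)\sim s$ for each fixed $t\ge0$. By \eqref{Wasymp} and dominated convergence,
\[
\sum_j|\lambda_j|\sim\frac{2^\nu\Gamma(\nu)}{\pi s^{\nu-1}}\int_0^\infty\frac{dt}{(1+t^2)^{\nu/2}}
=\frac1\pi\,\Gamma\Big(\frac{\nu-1}2\Big)\Gamma\Big(\frac{\nu+1}2\Big)\Big(\frac4s\Big)^{\nu-1}.
\]
The last assertion follows from the uniform boundedness principle.
\end{proof}

\subsection{Proof of Theorem \ref{ThConv}}

\begin{lemma}\label{LemError}
Let $t_0=\sigma^{3/2}/2$ or $t_0=\varepsilon n$. For large $n$ there is $t\in[t_0-1,t_0]$ with the following property. If $0\le b\le t$ and no node lies on the segment $[-b-it,-b+it]$, then uniformly in $b$ and $f\in B_b$,
\[
\int_0^\infty fJ_\nu\,dx-Q_n[f]=-\frac1{2\pi}\int_{-t}^tf(-b+iy)\,(F-\pi_n)(-b+iy)\,dy+\OO(n^2e^{-ct}).
\]
Here $f(-b+iy)$ denotes the boundary value from the right.
\end{lemma}

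\begin{proof}
Choose $t$ at distance at least $1/(4n)$ from all $|\Im x_j|$, and let $\mathcal B$ be the rectangle $-b<\Re x<t$, $|\Im x|<t$. By Cauchy's theorem and Jordan's lemma,
\[
\int_0^\infty fJ_\nu\,dx=\frac1{2\pi i}\oint_{\partial\mathcal B}fF\,dx+\frac1{2\pi i}\int_{t-i\infty}^{t+i\infty}fW\,dx.
\]
To justify the use of boundary values, apply this to $f(x+s)$ and let $s\to0+$. By Lemma \ref{LemFar},
\[
Q_n[f]=\frac1{2\pi i}\oint_{\partial\mathcal B}f\pi_n\,dx+\OO(ne^{-ct}).
\]
We subtract these two formulas. The left side of $\mathcal B$ gives the main term, and the parts of the line $\Re x=t$ with $|\Im x|>t$ give $\OO(e^{-t})$. On the right side of $\mathcal B$ the integrand is $f(\widetilde F-\pi_n)$. This side avoids $D^*$ by \eqref{xstar}, so the integrand is $\OO(e^{-t})$ by \eqref{errors} and \eqref{horizontal}.

Let $x$ be on a horizontal side. If $\log\rho(x)$ were within $1/(4n)$ of $2\pi i\mathbb Z$, then \eqref{vertical} and Rouch\'e's theorem would produce a node at distance less than $1/(4n)$ from $x$. Hence $\rho/(1-\rho)=\OO(n)$, and $F-\pi_n=\OO(ne^{-t})$ by \eqref{errors}.
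\end{proof}

\begin{proof}[Proof of Theorem \ref{ThConv}]
We use Lemma \ref{LemError} with $t_0=\sigma^{3/2}/2$ and $b=a$. Its error term decays faster than every power of $n$. By \eqref{logrho} and Proposition \ref{PropLocal}(a), $\rho\to0$ uniformly on $\Re x\le0$, $|x|\le\sigma^{3/2}$. On this set there are no nodes, and \eqref{rho} gives
\begin{equation}\label{kernel}
F-\pi_n=(1+o(1))\,D(-x)^2\,\frac{\gamma u}{v},\qquad D(-x)^2\sim e^{\sigma x}\Psi(-x).
\end{equation}

For the lower bounds we use the functions
\begin{equation}\label{test}
f(x)=e^{-\sigma(x+a)}g(-i(x+a)),
\end{equation}
where $g$ is entire of exponential type at most $\sigma$ and $|g|\le1$ on $\mathbb R$. They belong to $B_a$, and $f(-a+iy)=e^{-i\sigma y}g(y)$.

\emph{The case $a>0$.} Put $\Phi(y)=\Psi(a-iy)(a-iy)^{-2\kappa-1}$, which decays exponentially. By \eqref{kernel} and \eqref{ratio}, uniformly for $|y|\le t$,
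\[
(F-\pi_n)(-a+iy)\sim-c_\nu\sigma^{-p}n^{-2a/\pi}e^{i\sigma y}\Phi(y).
\]
This gives the upper bound in (b). By taking Fej\'er means on a long period, we find a fixed trigonometric polynomial $g$ with $|g|\le1$ such that $\int g\Phi$ is as close to $\int|\Phi|$ as we wish. Then \eqref{test} gives the matching lower bound.

\emph{The case $a=0$, $\kappa=0$.} On the imaginary axis $|D(-iy)|^2=2|y|^\nu K_\nu(|y|)$, and Proposition \ref{PropLocal} gives
\begin{equation}\label{dominate}
|u/v|\le C(1+|\zeta|)^{-2\kappa-1}\qquad\text{for }|y|\le t.
\end{equation}
Hence the integral of $|F-\pi_n|$ outside the range $(\log\sigma)/\sigma\le|y|\le1/\log\sigma$ is $o(\sigma^{-\nu-1}\log\sigma)$. In this range, \eqref{kernel} and \eqref{ratio} give
\[
(F-\pi_n)(iy)\sim2^{-\nu}\sigma^{-\nu-1}\,\frac{e^{i\sigma y}}{iy}.
\]
This proves the upper bound in (a). For the lower bound, let $g_0$ be the convolution of the sign function with the Fej\'er kernel of type $1$. Then $|g_0|\le1$ and $g_0(\pm\infty)=\pm1$. We use \eqref{test} with $g(y)=g_0(\sigma y)$.

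\emph{The case $a=0$, $\kappa\ge1$.} The bound \eqref{dominate} still holds, and it is now integrable. By \eqref{kernel} and Proposition \ref{PropLocal}(a), the function $\sigma^\nu(F-\pi_n)(\zeta/\sigma)$, cut off at $|\zeta|=\sigma t$, converges in $L^1(i\mathbb R)$ to
\[
\frac{e^\zeta q_\kappa(\zeta)}{2^\nu\Gamma(\nu+1)\,\ell_\kappa(\zeta)}.
\]
The class $B_0$ is invariant under dilations. So $\sigma^{\nu+1}\Err_n(0)$ converges to the norm $C_\nu$ of the functional that this limit defines on $B_0$.

It remains to see that $C_\nu>0$. Since
\[
\frac{q_\kappa(\zeta)}{\ell_\kappa(\zeta)}=\int_0^\infty\frac{s^\nu e^{-s}}{\zeta-s}\,ds-\sum_{i=1}^\kappa\frac{w_i}{\zeta-\xi_i},
\]
the value of the functional at $e^{-2\zeta}$ is a nonzero multiple of the error of the $\kappa$-point Gauss--Laguerre rule for the integrand $e^{-s}$. This error is positive, because the derivative of $e^{-s}$ of order $2\kappa$ is positive.
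\end{proof}

\subsection{Proof of Theorem \ref{ThUnif}}

\begin{proof}
The exponential in \eqref{uniform} is $E(a)^{-2}$. We use Lemma \ref{LemError} with $t_0=\varepsilon n$. Since $\varphi(0)=0$, we can fix $\varepsilon_1\in(0,\varepsilon/2)$ such that the error term in the lemma is $\OO(E(a)^{-2})$ for all $a\le\varepsilon_1n$.

\emph{The range $2\le a\le\varepsilon_1n$.} By \eqref{xstar} and \eqref{Theta}, for $x\in\mathcal A$ with $|x|\ge1$, we have $\Theta\le C$ if $\iota=1$. If $\iota=-1$, then $\Theta\le C\min\big(|x|,(n/|x|)^{|\mu|}\big)$. By \eqref{Eratio}, it follows for $\Re x\le-1.9$ that
\[
|\rho|\le C\,(|x|/n)^{3.8/\pi-1}\le\tfrac12,
\]
provided that $\varepsilon$ was chosen small enough. Then \eqref{rho} and \eqref{Sasymp} give
\begin{equation}\label{bound}
|F(x)-\pi_n(x)|\le C|x|^{1/2}\,|E(-x)|^{-2}\qquad\text{for }x\in\mathcal A,\quad\Re x\le-1.9.
\end{equation}
If $x^*<0$, we apply the maximum principle to $(F-\pi_n)E(-x)^2$ in $D^*$. If $D^*$ contains no node, \eqref{bound} holds there too. If it contains a node $x'$, then \eqref{bound} holds there with an extra factor $|x^*|/|x-x'|$.

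Choose $b\in\{a,a-2/\sigma\}$ such that $-b$ is at distance at least $1/\sigma$ from $x'$, if this node exists. Then $E(b)\asymp E(a)$, since $0<(\log E)'\le\sigma$ on $[1,\infty)$. The function $\log|E(b+iy)|$ increases with $y\ge0$, and its derivative is at least $c$ for $b\le y\le t$. So the integral of the right-hand side of \eqref{bound} over $[-b-it,-b+it]$ is $\OO(a^{3/2}E(a)^{-2})$.

If this segment meets $D^*$, then $a\asymp|x^*|\ge\sigma$, and the extra factor costs at most a factor $\OO(\log a)$. If $x'$ lies between $-a$ and $-b$, its weight is $\OO(a^{3/2}E(a)^{-2})$ by the bound in $D^*$. Any other node with $-a<\Re x_j\le-b$ has $|x_j|>t$, and such nodes are absorbed in the error term. Lemma \ref{LemError} now gives $\Err_n(a)\le Ca^2E(a)^{-2}$.

\emph{The range $a\ge\varepsilon_1n$.} For large $n$ all nodes lie in $\Re x>-\varepsilon_1n/2$, as we saw in the proof of Lemma \ref{LemFar}. We let $t\to\infty$ in the contour integrals in the proof of Lemma \ref{LemError}, using the asymptotic expansions of $F$ and $\widetilde F$. This gives
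\[
\Err_n(a)\le\frac1{2\pi}\int_{-\infty}^\infty|F-\pi_n|(-a+iy)\,dy.
\]
On this line, \eqref{Rasymp} gives $F-\pi_n=d_nG^{-2}T_2/T_1=\OO(n^{-1/2}|z|^{-1}|E(-x)|^{-2})$. Put $s=a/(\pi n)$. Since $\Re\varphi(-z)\ge\varphi(s)$ and $\Re\varphi(-z)=\log|z|+\OO(1)$, we have $|E(-x)|^{-2}\le CE(a)^{-2}s^2/|z|^2$. Integrating with $dy=\pi n\,d\Im z$, we obtain $\Err_n(a)\le Cn^{1/2}E(a)^{-2}$. This proves \eqref{uniform}.
\end{proof}

\end{document}
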